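\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rK}{\widetilde K^0}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aex}{\mathrm{AE}}

\title{Stability of commutative $C^*$-algebras in matrix algebras}
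\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact metrizable space. We prove that almost multiplicative maps from $C(X)$ to matrix algebras are close to homomorphisms, uniformly in the size of the matrices, if and only if every closed subset $Y$ of $X$ has the following property: all classes of rank zero in $K^0(Y)$ have finite order, and $K^1(Y)$ is torsion free. Nothing is assumed about the dimension of $X$ or the injectivity of the maps.

If $X$ is finite dimensional, the condition is equivalent to
$$\dim X\le 3,\quad \dim_{\Q}X\le 2,\quad H^2(X;\Q)=0\quad\mbox{and}\quad H^3(X;\Z)=0.$$
It holds for the product of a Pontryagin surface and an interval. Hence the bound $\dim X\le 2$ in the criterion of Enders and Shulman is not necessary in general.

If $X$ has integral cohomological dimension at most two, the condition reduces to $H^2(X;\Q)=0$. We deduce that it holds for some infinite dimensional spaces.
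\end{abstract}

\section{Introduction}

Must matrices that almost commute be close to matrices that commute, with estimates independent of their size? For two self-adjoint contractions, Lin \cite{Lin} proved that they must (see also \cite{FR}). For three self-adjoint contractions and for two unitaries there are counterexamples (\cite{V1}, \cite{Dav}, \cite{V2}). The failure for unitaries is explained by $K$-theory (\cite{Lor}, \cite{EL}), and it disappears when the $K$-theoretic obstruction vanishes (\cite{ELP}, \cite{GL}). These are the cases $X=[-1,1]^2$, $[-1,1]^3$ and $\T^2$ of the following question about a compact metrizable space $X$.

\medskip
\noindent(\textbf{Q1}): \emph{Given a finite set $\mathcal F\subset C(X)$ and $\ep>0$, are there a finite set $\mathcal G\subset C(X)$ and $\delta>0$ with the following property? For every $n$ and every unital completely positive map $L\colon C(X)\to M_n$ with
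$$\|L(fg)-L(f)L(g)\|<\delta\quad\mbox{for all } f,g\in\mathcal G,$$
there is a unital homomorphism $\rho\colon C(X)\to M_n$ with $\|L(f)-\rho(f)\|<\ep$ for all $f\in\mathcal F$.}
\medskip

When the answer is yes, $C(X)$ is called \emph{matricially semiprojective}. The problem is to determine the spaces for which this happens. Gong and Lin \cite{GL} studied the $K$-theoretic obstruction for $\dim X\le2$, and showed that its vanishing is no longer sufficient in dimension three. The most general result so far is due to Enders and Shulman \cite{ES}. They state that, for $X$ of finite covering dimension, $C(X)$ is matricially semiprojective if and only if
\begin{equation}\label{E_ES}
\dim X\le 2\quad\mbox{and}\quad H^2(X;\Q)=0 .
\end{equation}
This leaves the problem open for infinite dimensional spaces, since such a space need not contain any closed subset of finite dimension greater than two.

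In this paper we answer (Q1) for every $X$. Write $\rK(Y)$ for the kernel of the rank map $K^0(Y)\to C(Y,\Z)$. We prove in Theorem \ref{T_main} that $C(X)$ is matricially semiprojective if and only if every closed subset $Y$ of $X$ satisfies
\begin{equation}\tag{K}
\rK(Y)\mbox{ is a torsion group}\quad\mbox{and}\quad K^1(Y)\mbox{ is torsion free}.
\end{equation}
It follows that there are infinite dimensional spaces for which the answer to (Q1) is yes (Corollary \ref{C_infinite}). It also follows that the finite dimensional criterion has to be amended. We recover (\ref{E_ES}) when $\dim X\le2$, and when the rational cohomological dimension of $X$ equals $\dim X$, as it does for polyhedra. But Example \ref{E_Pont} is a three dimensional space for which $C(X)$ is matricially semiprojective, contrary to the ``only if'' part of the statement in \cite{ES}. The corrected criterion is Theorem \ref{T_finite}.

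Our method starts from the one used by Hua and Wang \cite{HW} for rotation relations, which has its roots in \cite{Dad95} and \cite{GL}. One computes the $K$-theory of an almost multiplicative map, finds a homomorphism with the same $K$-theory, and compares the two maps by a uniqueness theorem. The same scheme gives stability up to a direct summand for many groups \cite{Wil}. To avoid such a summand, Hua and Wang need an injectivity condition, and they show by an example that it cannot simply be dropped. Our main step is to replace that condition by an induction over closed subsets of $X$, ordered by the multiplicity of the approximate spectrum.

The paper is arranged as follows. Section 2 fixes notation and collects known results. Section 3 deals with the $K$-theory of quotients of products of matrix algebras. In Section 4 we use an index formula to show that (K) is necessary. In Section 5 we show that it is sufficient. In Section 6 we translate it into cohomology and give the examples.

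\section{Preliminaries}

A \emph{compactum} is a compact metrizable space. Cohomology is \v Cech cohomology, and $K^j(Y)=K_j(C(Y))$. Throughout, $X$ is a nonempty compactum and $f_1,f_2,\dots$ is a dense sequence of real functions in $C(X)$.

By the Choi--Effros lifting theorem and a diagonal argument, $C(X)$ is matricially semiprojective if and only if every homomorphism $C(X)\to\prod_iM_{n_i}/\bigoplus_iM_{n_i}$ lifts to a homomorphism into $\prod_iM_{n_i}$. We use both formulations.

\begin{notation}
Fix a free ultrafilter $\omega$ on $\N$. ``For almost all $i$'' means for all $i$ in some member of $\omega$. We write $s=o(r)$ if $\lim_\omega s_i/r_i=0$. A bounded sequence of matrices $(a_i)$ is \emph{null} if $\lim_\omega\|a_i\|=0$.
\end{notation}

\begin{definition}
An \emph{approximate representation} is a sequence $\varphi=(\varphi_i)$ of unital completely positive maps $\varphi_i\colon C(X)\to B(H_i)$ such that $\varphi(fg)-\varphi(f)\varphi(g)$ is null for all $f,g$. Here the $H_i$ are finite dimensional Hilbert spaces, possibly zero, and we put $\dim\varphi=(\dim H_i)_i$. We write $\varphi\equiv\psi$ if, after a unitary identification of the underlying spaces, $\varphi(f)-\psi(f)$ is null for all $f$.

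We call $\varphi$ a \emph{representation} if each $\varphi_i$ is a homomorphism. Then $\varphi_i$ is a direct sum of evaluations at points of $X$, which we call its \emph{eigenvalues}. We say that $\varphi$ is \emph{supported in} $S\subset X$ if all of these lie in $S$.
\end{definition}

\begin{definition}
For a matrix $a$ and a number $r\ge1$, put
$$d_r(a)=\inf\{\ep>0:\ a=b+c\mbox{ with }\|b\|\le\ep,\ \rank c\le\ep r\}.$$
For a sequence $r=(r_i)$ with $r_i\ge1$, let $J(r)$ be the set of $a\in\prod_iB(H_i)$ with $\lim_\omega d_{r_i}(a_i)=0$. The spaces $H_i$ will be clear from the context.
\end{definition}

Equivalently, $a\in J(r)$ if, for every $\ep>0$, the number of singular values of $a_i$ exceeding $\ep$ is $o(r_i)$. So $J(r)$ is a closed two-sided ideal, and $J(1)$ is the ideal of null sequences. If $r_i\le Cr_i'$ for a constant $C$ and almost all $i$, then $J(r)\subset J(r')$. A sequence of projections is in $J(r)$ exactly when its rank is $o(r)$. A bounded sequence with $\Tr(a_i^*a_i)=o(r_i)$ is in $J(r)$.

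\begin{lemma}\label{L_diag}
Let $C_k(i)$ be conditions on an object $\xi_i$ such that $C_{k+1}(i)$ implies $C_k(i)$. Suppose that for each $k$ there is a sequence $(\xi^k_i)_i$ satisfying $C_k(i)$ for almost all $i$. Then a single sequence $(\xi_i)$ satisfies each $C_k(i)$ for almost all $i$.
\end{lemma}

\begin{proof}
Take $\xi_i=\xi_i^{k}$, where $k\le i$ is largest such that $\xi_i^k$ satisfies $C_k(i)$, and $k=1$ if there is no such number.
\end{proof}

For a CW complex $M$ and a metrizable space $Z$, write $M\in\Aex(Z)$ if every map from a closed subset of $Z$ to $M$ extends to $Z$. This property passes to closed subsets. By definition, the cohomological dimension $\dim_GX$ is at most $n$ if $K(G,n)\in\Aex(X)$. We need the following facts from dimension theory.

\begin{theorem}[see \cite{Dra}]\label{T_dim}
Let $G$ be an abelian group and $n\ge1$.
\begin{enumerate}
\item If $\dim_GX\le n$, then $H^j(Y,A;G)=0$ for all $j>n$ and all closed sets $A\subset Y\subset X$. If $H^n(Y;G)=0$ for all closed $Y\subset X$, then $\dim_GX\le n$.
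\item $\dim_GX\le\dim_{\Z}X\le\dim X$. If $\dim X<\infty$, then $\dim_\Z X=\dim X$.
\item $\dim(X\times[0,1])=\dim X+1$ and $\dim_\Q(X\times[0,1])=\dim_\Q X+1$.
\item There is a compactum $\Pi$, a Pontryagin surface, with $\dim\Pi=2$ and $\dim_\Q\Pi=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dydak--Walsh \cite{DW}]\label{T_DW}
There is a compactum $Z$ with $\dim Z=\infty$ and $\dim_\Z Z=2$.
\end{theorem}

\begin{theorem}[Dranishnikov--Dydak \cite{DD}]\label{T_DD}
Let $M,M'$ be countable CW complexes and let $Z$ be a separable metrizable space. If the join $M*M'$ is in $\Aex(Z)$, then there is $A\subset Z$ with $M\in\Aex(A)$ and $M'\in\Aex(Z\setminus A)$.
\end{theorem}

\section{$K$-theory of quotients of matrix products}

In this section $N=\prod_iB(H_i)$ with $H_i$ finite dimensional, $J$ is a proper closed ideal of $N$ containing the null sequences, and $B=N/J$. A bar denotes the image in $B$.

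\begin{lemma}\label{L_KB}
\begin{enumerate}
\item Unitaries and projections in $M_k(B)$ lift to unitaries and projections in $M_k(N)$. If $p\in N$ is a projection, every decomposition of $\bar p$ into finitely many orthogonal projections lifts to such a decomposition of $p$.
\item $K_1(B)=0$, and $K_0(B)$ is torsion free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $a\in M_k(N)$ can be written as $u|a|$ with $u$ unitary. If $\bar a$ is an isometry, then $\bar a=\bar u$. Thus unitaries lift, and $B$ is stably finite.

Let $a$ be a self-adjoint lift of a projection, and let $\chi$ be the characteristic function of $(\frac12,\infty)$. We have $\chi(t)-t=g(t)(t^2-t)$ for a bounded Borel function $g$. Since $g(a)\in M_k(N)$, the projection $\chi(a)$ is again a lift. Applying this successively in corners of $pNp$ proves the last assertion.

(2) The unitary group of $M_k(N)$ is connected, so $K_1(B)=0$ by (1). Given two projections in $M_k(N)$, one of them has rank at most that of the other for almost all $i$. Hence their images in $M_k(B)$ are comparable, and every element of $K_0(B)$ has the form $\pm[e]$ for a projection $e$. If $m[e]=0$ with $m\ge1$, then $e=0$ by stable finiteness.
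\end{proof}

Recall that $KL(C(Y),B)$ is the quotient of $KK(C(Y),B)$ by the classes of pure extensions in the $\Ext$ term of the Universal Coefficient Theorem (\cite{RS}, \cite{Ror}). The next proposition is the existence theorem that we need.

\begin{proposition}\label{P_exist}
Let $Y$ be a compactum satisfying {\rm(K)}, and let $\psi\colon C(Y)\to B$ be a unital homomorphism. Then there is a unital homomorphism $\rho\colon C(Y)\to N$ with $[\bar\rho]=[\psi]$ in $KL(C(Y),B)$.
\end{proposition}

\begin{proof}
The closed span of the projections in $C(Y)$ is $C(Z)$ for a zero dimensional quotient $Z$ of $Y$. It is generated by a sequence of finite clopen partitions, each refining the previous one. Lifting these in turn by Lemma \ref{L_KB}, we get a unital homomorphism $C(Z)\to N$ which lifts $\psi|_{C(Z)}$. Each of its coordinates is a direct sum of evaluations at points of $Z$. Replace each such point by one of its preimages in $Y$. This defines $\rho\colon C(Y)\to N$ with $\bar\rho=\psi$ on $C(Z)$.

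The group $K^0(Y)$ is generated by $\rK(Y)$ and the classes of projections in $C(Z)$. Both $\psi_*$ and $\bar\rho_*$ vanish on the torsion group $\rK(Y)$, because $K_0(B)$ is torsion free. So they agree on $K^0(Y)$. As $K_1(B)=0$, the Universal Coefficient Theorem shows that the difference of the two $KK$-classes lies in $\Ext(K^1(Y),K_0(B))$. Every extension here is pure, since $K^1(Y)$ is torsion free.
\end{proof}

The algebra $B$ need not be separable. This causes no difficulty here or in Section 5: it can be replaced by a separable unital subalgebra which contains the images of $\psi$ and $\bar\rho$ and still satisfies Lemma \ref{L_KB}(2).

\section{An index obstruction to stability}

Let $G$ be $\Q$ or $\Q/\Z$. Fix a separable unital nuclear $C^*$-algebra $D$ in the bootstrap class with $K_0(D)=G$ and $K_1(D)=0$, and put $K^j(Y;G)=K_j(C(Y)\otimes D)$. The K\"unneth theorem gives an exact sequence
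\begin{equation}\label{E_Kun}
0\to K^0(Y)\otimes G\to K^0(Y;G)\to\operatorname{Tor}(K^1(Y),G)\to0 .
\end{equation}
A class $\alpha\in KK(C(Y),\C)$ induces a map $\alpha_*\colon K^0(Y;G)\to G$. The following duality is standard.

\begin{lemma}\label{L_dual}
If $P$ is a finite polyhedron and $0\ne x\in K^0(P;G)$, then $\alpha_*(x)\ne0$ for some $\alpha\in KK(C(P),\C)$.
\end{lemma}

\begin{proof}
Since $G$ is divisible, $P\mapsto\Hom(KK^*(C(P),\C),G)$ is a cohomology theory on finite polyhedra. The Kasparov product maps the theory $K^*(P;G)$ to it, compatibly with boundary maps up to sign. This map is an isomorphism for a point, and hence for every $P$ by the five lemma.
\end{proof}

Let $L\colon C(P)\to M_n$ be completely positive and contractive, and let $p\in M_l(C(P)\otimes D)$ be a projection. If $L$ is sufficiently multiplicative, then $(L\otimes\id)(p)$ is close to a projection, whose class in $K_0(D)=G$ we denote by $L_\#(p)$. The next formula comes from Dadarlat's use of quasidiagonality (see \cite{Dad21}); we include the argument.

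\begin{proposition}\label{P_index}
Let $P$ be a compactum and $\alpha\in KK(C(P),\C)$. There are two sequences of completely positive contractions $L_k^\pm\colon C(P)\to M_{n_k}$, both asymptotically multiplicative, such that for every projection $p\in M_l(C(P)\otimes D)$,
$$\alpha_*[p]=(L^+_k)_\#(p)-(L_k^-)_\#(p)\quad\mbox{for all large }k .$$
\end{proposition}

\begin{proof}
Represent $\alpha$ by a Cuntz pair, that is, by homomorphisms $\pi_\pm\colon C(P)\to B(\ell^2)$ whose difference takes values in the compact operators $\mathcal K$ (\cite[17.6]{Bla}). The range of $\pi_-$ lies in the $C^*$-algebra generated by a single self-adjoint operator. By the Weyl--von Neumann theorem, there are finite rank projections $e_k\nearrow1$ which asymptotically commute with $\pi_-$, and therefore with $\pi_+$. Put $L_k^\pm(f)=e_k\pi_\pm(f)e_k$.

Let $E$ be the algebra of pairs of elements of $B(\ell^2)\otimes M_l(D)$ whose difference lies in $\mathcal K\otimes M_l(D)$. There is a canonical map $K_0(E)\to K_0(D)$. It kills diagonal pairs, and it sends a pair $(a_+,a_-)$ of projections in $\mathcal K\otimes M_l(D)$ to $[a_+]-[a_-]$. The class $\alpha_*[p]$ is the image of $(p_+,p_-)$, where $p_\pm=(\pi_\pm\otimes\id)(p)$.

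We have $\|[e_k,p_\pm]\|\to0$ and $\|(1-e_k)(p_+-p_-)\|\to0$. So for large $k$ the pair $(p_+,p_-)$ is close to $(a_++c,\,a_-+c)$, where $a_\pm$ and $c$ are the spectral projections near $e_kp_\pm e_k$ and $(1-e_k)p_-(1-e_k)$. The formula follows.
\end{proof}

\begin{theorem}\label{T_nec}
If $C(X)$ is matricially semiprojective, then every closed subset $Y$ of $X$ satisfies {\rm(K)}.
\end{theorem}

\begin{proof}
We may assume $Y\neq\emptyset$. First, $C(Y)$ is matricially semiprojective. Indeed, compose a homomorphism $C(Y)\to\prod M_{n_i}/\bigoplus M_{n_i}$ with the restriction map from $C(X)$, and lift the result to $(\rho_i)$. Then $\|\rho_i(\operatorname{dist}(\cdot,Y))\|\to0$. Moving each eigenvalue of $\rho_i$ to a nearest point of $Y$ gives the required lift.

Suppose that (K) fails. We claim that, for $G=\Q$ or $G=\Q/\Z$, there is a nonzero $x\in K^0(Y;G)$ whose restriction to each point of $Y$ is zero. If $\rK(Y)$ has an element of infinite order, take its image in $K^0(Y;\Q)$. Otherwise $K^1(Y)$ has torsion, so by (\ref{E_Kun}) there is $x'\in K^0(Y;\Q/\Z)$ outside $K^0(Y)\otimes\Q/\Z$. The restrictions of $x'$ to points form a locally constant function $Y\to\Q/\Z$. The same function arises from some $x''\in C(Y,\Z)\otimes\Q/\Z$, and we take $x=x'-x''$.

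Write $Y=\varprojlim P_m$ with $P_m$ finite polyhedra. After dropping finitely many terms, $x$ is the image of $[p_1]-[q_1]$ for projections $p_1,q_1\in M_l(C(P_1)\otimes D)$. Let $p_m,q_m$ be their images over $P_m$. Then $[p_m]\ne[q_m]$. By Lemma \ref{L_dual} and Proposition \ref{P_index}, there are completely positive contractions $L_m\colon C(P_m)\to M_{n_m}$, as multiplicative as we wish, with
\begin{equation}\label{E_neq}
(L_m)_\#(p_m)\ne(L_m)_\#(q_m).
\end{equation}
Fix a dense sequence in each $C(P_j)$. Choose $L_m$ multiplicative to within $1/m$ on the images of the first $m$ terms of these sequences, for all $j\le m$. Then $(L_m)$ induces a homomorphism
$$C(Y)=\varinjlim C(P_m)\longrightarrow\textstyle\prod_mM_{n_m}/\bigoplus_mM_{n_m}.$$
Let $(\rho_m)$ be a homomorphic lift. Composed with the maps from $C(P_1)$, the sequences $(L_m)$ and $(\rho_m)$ are asymptotically equal. Both consist of completely positive contractions, so this remains true after tensoring with $M_l(D)$. Hence, for large $m$,
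$$(L_m)_\#(p_m)-(L_m)_\#(q_m)=(\rho_m)_*(x).$$
The right-hand side is a sum of restrictions of $x$ to points, so it is zero. This contradicts (\ref{E_neq}).
\end{proof}

\section{Stability of commutative $C^*$-algebras in matrix algebras}

We first describe the plan for the converse. Proposition \ref{P_exist} and a uniqueness theorem turn an approximate representation $\varphi$ into a representation after the addition of a summand $\sigma$. To dispose of $\sigma$, we would like to find an approximate copy of it inside $\varphi$. An injectivity condition as in \cite{HW} makes this possible by guaranteeing many approximate eigenvalues near every point. Without it, the multiplicities in different parts of $X$ can have quite different orders of magnitude, and the $K$-theory of $X$ alone does not suffice.

\begin{example}
The cube $[-1,1]^3$ satisfies (K), but it contains a sphere, which does not. By Theorem \ref{T_nec}, the answer to (Q1) for the cube is negative. This recovers Voiculescu's theorem on triples \cite{V1}, from which the counterexample in \cite[Section 5]{HW} is built.
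\end{example}

We therefore treat the orders of magnitude one at a time, beginning with the largest. Modulo matrices of smaller rank, $\varphi$ lives on a closed subset of $X$, and the summand needed at that stage can be supported in this subset. The error left over has smaller rank and is passed to the next stage. Only at the very end do we move the added eigenvalues, so that no multiplicativity is lost during the induction.

We use the following uniqueness theorem.

\begin{theorem}[Dadarlat, Theorem A of \cite{Dad95}]\label{T_unique}
Let $Y$ be a compactum and $B$ a unital $C^*$-algebra. Let $\psi,\psi'\colon C(Y)\to B$ be unital homomorphisms with $[\psi]=[\psi']$ in $KL(C(Y),B)$. For every finite set $\mathcal F\subset C(Y)$ and every $\ep>0$, there are $y_1,\dots,y_m\in Y$ and a unitary $u\in M_{m+1}(B)$ such that, for all $f\in\mathcal F$,
$$\|\diag(\psi(f),f(y_1),\dots,f(y_m))-u^*\diag(\psi'(f),f(y_1),\dots,f(y_m))u\|<\ep .$$
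\end{theorem}

Below, $r,R,r^j$ denote sequences of numbers that are at least $1$.

\begin{lemma}\label{L_stable}
Let $Y\subset X$ be a closed set satisfying {\rm(K)}. Let $\varphi$ be an approximate representation with $\dim\varphi=o(R)$, such that $\varphi(f)\in J(r)$ whenever $f|_Y=0$. Then there are representations $\sigma$ and $\rho$ such that $\sigma$ is supported in $Y$, $\dim\sigma=o(R)$, and
$$(\varphi\oplus\sigma)(f)-\rho(f)\in J(r)\quad\mbox{for all }f\in C(X).$$
\end{lemma}

\begin{proof}
Let $N=\prod_iB(H_i)$, where $\varphi_i$ acts on $H_i$. If $J(r)=N$, take $\sigma=0$ and any $\rho$. Otherwise $\varphi$ induces a unital homomorphism $\psi\colon C(Y)\to B=N/J(r)$. Proposition \ref{P_exist} gives a representation $\rho^0$ supported in $Y$ with $[\bar\rho^0]=[\psi]$.

Fix $k$. Apply Theorem \ref{T_unique} to $\psi$, $\bar\rho^0$, the restrictions of $f_1,\dots,f_k$, and $\ep=1/(2k)$. Lift the unitary to $(u_i)\in M_{m+1}(N)$, and put
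$$\sigma_i(f)=\bigoplus_{c=1}^mf(y_c)1_{H_i},\qquad\rho_i(f)=u_i^*(\rho_i^0\oplus\sigma_i)(f)u_i .$$
Since $m$ does not depend on $i$, for almost all $i$ we have
$$\dim\sigma_i\le R_i/k\quad\mbox{and}\quad d_{r_i}\big((\varphi_i\oplus\sigma_i)(f_l)-\rho_i(f_l)\big)\le1/k\quad(l\le k).$$
Now apply Lemma \ref{L_diag}.
\end{proof}

\begin{lemma}\label{L_cut}
Let $\theta$ be an approximate representation and $\rho$ a representation, with $\theta(f)-\rho(f)\in J(r)$ for all $f$. Then $\theta\equiv\theta'\oplus\rho'$, where $\rho'$ is a representation and $\theta'$ is an approximate representation obtained by compressing $\theta$ to subspaces of dimension $o(r)$.
\end{lemma}

\begin{proof}
Fix $k$. Partition $X$ into sets $X_1,\dots,X_m$ with points $x_c\in X_c$, such that $|f_l-f_l(x_c)|\le1/k$ on $X_c$ for $l\le k$. Let $E_{i,c}$ be the projection onto the sum of the eigenspaces of $\rho_i$ with eigenvalue in $X_c$, and put $\hat\rho_i(f)=\sum_cf(x_c)E_{i,c}$.

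Let $W_i$ be the span of those eigenvectors of the self-adjoint matrices $\theta_i(f_l)-\rho_i(f_l)$, $l\le k$, whose eigenvalues have modulus greater than $1/k$. Then $\dim W_i=o(r_i)$. Let $e_i$ be the projection onto $\sum_cE_{i,c}W_i$. Its range contains $W_i$, it commutes with $\hat\rho_i$, and its rank is at most $m\dim W_i$. In particular $\rank e_i\le r_i/k$ for almost all $i$.

For $l\le k$, the self-adjoint matrix $T=\theta_i(f_l)-\hat\rho_i(f_l)$ satisfies $\|T(1-e_i)\|\le2/k$. Hence
$$\|\theta_i(f_l)-e_i\theta_i(f_l)e_i-\hat\rho_i(f_l)(1-e_i)\|=\|T-e_iTe_i\|\le4/k .$$
Take for $\rho_i'$ the restriction of $\hat\rho_i$ to the range of $1-e_i$, and for $\theta_i'$ the compression of $\theta_i$ by $e_i$. By Lemma \ref{L_diag} we may arrange that $\rank e=o(r)$ and $\theta\equiv\theta'\oplus\rho'$. The latter relation shows that $\theta'$ is an approximate representation.
\end{proof}

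\begin{proposition}\label{P_induct}
Let $Y_0\supset Y_1\supset\dots\supset Y_m=\emptyset$ be closed subsets of $X$ satisfying {\rm(K)}. Let $r^0,\dots,r^m$ be sequences with $r^0=1$. Let $\varphi$ be an approximate representation such that
\begin{equation}\label{E_filt}
\varphi(f)\in J(r^j)\quad\mbox{whenever }f|_{Y_j}=0\qquad(0\le j\le m).
\end{equation}
Then there are representations $\sigma^1,\dots,\sigma^m$ and $\rho$ such that $\sigma^j$ is supported in $Y_{j-1}$, $\dim\sigma^j=o(r^j)$, and
$$\varphi\oplus\sigma^1\oplus\dots\oplus\sigma^m\equiv\rho .$$
\end{proposition}

\begin{proof}
Taking $f=1$ and $j=m$ in (\ref{E_filt}) gives $\dim\varphi=o(r^m)$. If $m=0$, then $\dim\varphi_i=0$ for almost all $i$, and there is nothing to prove.

Let $m\ge1$. Apply Lemma \ref{L_stable} with $Y=Y_{m-1}$, $r=r^{m-1}$ and $R=r^m$, and then apply Lemma \ref{L_cut}. We obtain $\sigma^m$ as required, together with a decomposition
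$$\varphi\oplus\sigma^m\equiv\varphi'\oplus\rho',$$
where $\rho'$ is a representation and $\varphi'$ is a compression of $\varphi\oplus\sigma^m$ with $\dim\varphi'=o(r^{m-1})$.

Suppose that $j\le m-2$ and $f|_{Y_j}=0$. Then $\sigma^m(f)=0$, because $Y_{m-1}\subset Y_j$. So $\varphi'(f)$ is a compression of $\varphi(f)\oplus0$, and it lies in $J(r^j)$. Thus $\varphi'$ satisfies (\ref{E_filt}) for the shorter chain $Y_0,\dots,Y_{m-2},\emptyset$ and the sequences $r^0,\dots,r^{m-1}$. The induction hypothesis applied to $\varphi'$ completes the proof.
\end{proof}

The next lemma supplies the eigenvalues that will stand in for those of the $\sigma^j$. Splitting off approximate eigenspaces is a familiar device in the work of Lin and of Gong and Lin (see \cite{GL}). Here it has to be done relative to the multiplicity in one open set, however small that multiplicity is.

\begin{lemma}\label{L_res}
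Let $U,V\subset X$ be open sets with $\overline U\subset V$, and let $\varphi$ be an approximate representation. Then $\varphi\equiv\varphi'\oplus\tau$, where $\varphi'$ is a compression of $\varphi$, $\tau$ is a representation supported in $V$, and
$$\varphi'(f)\in J(1+\dim\tau)\quad\mbox{whenever $f$ vanishes outside $U$}.$$
\end{lemma}

\begin{proof}
Let $B=\prod_iB(H_i)/J(1)$, and let $\bar\varphi\colon C(X)\to B$ be the induced homomorphism. For $g\in C(X)$ with $0\le g\le1$, let $P(g)\in B$ be the image of the sequence of spectral projections $\chi_{(1/2,1]}(\varphi_i(g))$. By functional calculus in each coordinate,
$$P(g)\in\bar\varphi(g)B,\qquad1-P(g)\in B\bar\varphi(1-g),\qquad P(g)\ge\bar\varphi((2g-1)_+).$$
The first two relations give:
\begin{itemize}
\item[(a)] if $f$ is equal to a constant $\lambda$ on $\supp g$, then $\bar\varphi(f)P(g)=\lambda P(g)$;
\item[(b)] if $gg'=0$, then $P(g)P(g')=0$;
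\item[(c)] if $gf=f$, then $P(g)\bar\varphi(f)=\bar\varphi(f)$.
\end{itemize}

Choose $h\in C(X)$ with $0\le h\le1$, $h=1$ on $U$ and $\supp h\subset V$. Let $q_i=\chi_{(1/2,1]}(\varphi_i(h))$ and $t_i=\rank q_i$. By (c),
\begin{equation}\label{E_q}
\varphi(f)-q\varphi(f)\mbox{ is null whenever $f$ vanishes outside $U$.}
\end{equation}
If $t_i=0$ for almost all $i$, take $\tau=0$. Otherwise define a state on $B$ by $\vartheta(\bar a)=\lim_\omega\Tr(q_ia_i)/t_i$. Let $\nu$ be the probability measure on $X$ given by $\vartheta\circ\bar\varphi$. By (a), $\nu$ is concentrated on $\supp h$.

Fix $k$. Choose disjoint nonempty compact sets $K_1,\dots,K_m\subset\supp h$ with $\sum_c\nu(K_c)>1-1/k$, on each of which $f_1,\dots,f_k$ vary by less than $1/k$. Pick $x_c\in K_c$. Choose functions $0\le g_c\le1$ with disjoint supports, such that $g_c=1$ on $K_c$ and $|f_l-f_l(x_c)|\le1/k$ on $\supp g_c$ for $l\le k$. By (b) and Lemma \ref{L_KB}, the projections $P(g_c)$ lift to mutually orthogonal projections $(p_{i,c})_i$. Put
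$$p_i=\sum_cp_{i,c},\qquad\tau_i(f)=\sum_cf(x_c)p_{i,c}.$$
We have $\vartheta(\bar p)\ge\sum_c\int(2g_c-1)_+\,d\nu>1-1/k$. Therefore
\begin{equation}\label{E_tr}
\Tr(q_i(1-p_i))\le t_i/k\quad\mbox{for almost all }i.
\end{equation}
For $l\le k$, Tietze's theorem gives a real function $f_l'$ with $\|f_l'-f_l\|\le1/k$ which equals $f_l(x_c)$ on $\supp g_c$ for every $c$. By (a), $\bar\varphi(f_l')\bar p=\bar\tau(f_l)$, so $\bar\varphi(f'_l)$ commutes with $\bar p$. It follows that, for almost all $i$,
\begin{equation}\label{E_split}
\|\varphi_i(f_l)-(1-p_i)\varphi_i(f_l)(1-p_i)-\tau_i(f_l)\|\le3/k\quad(l\le k).
\end{equation}

Apply Lemma \ref{L_diag} to (\ref{E_tr}) and (\ref{E_split}). We obtain $\varphi\equiv\varphi'\oplus\tau$, where $\tau$ is supported in $V$ and acts on the range of a sequence of projections $p$, where $\varphi'$ is the compression of $\varphi$ by $1-p$, and where $\Tr(q_i(1-p_i))=o(t_i)$. The last relation has two consequences. First, $(1-p)q\in J(t)$, so by (\ref{E_q}) we have $\varphi'(f)\in J(t)$ whenever $f$ vanishes outside $U$. Second, $\dim\tau_i\ge\Tr(q_ip_i)\ge t_i/2$ for almost all $i$, so $J(t)\subset J(1+\dim\tau)$.
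\end{proof}

We can now answer (Q1).

\begin{theorem}\label{T_main}
Let $X$ be a compact metrizable space. Then $C(X)$ is matricially semiprojective if and only if, for every closed subset $Y$ of $X$, the group $\rK(Y)$ is a torsion group and $K^1(Y)$ is torsion free.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{T_nec}. Suppose that all closed subsets satisfy (K), and that (Q1) fails for some $\mathcal F$ and $\ep$. Then there is an approximate representation $\varphi$ such that no $\varphi_i$ is within $\ep$ of a unital homomorphism on $\mathcal F$.

Choose an open cover $U_1,\dots,U_m$ of $X$ and open sets $V_a\supset\overline{U_a}$, such that each $f\in\mathcal F$ varies by at most $\ep/2$ on each $V_a$. Apply Lemma \ref{L_res} to the pairs $(U_a,V_a)$ in succession, each time to the compression left by the previous step. This gives
$$\varphi\equiv\varphi^0\oplus\tau^1\oplus\dots\oplus\tau^m,$$
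where $\tau^a$ is a representation supported in $V_a$. Put $r^a=1+\dim\tau^a$. Membership in $J(r^a)$ is preserved by compression, so $\varphi^0(f)\in J(r^a)$ whenever $f$ vanishes outside $U_a$.

Since $\omega$ is an ultrafilter, we can renumber the sets so that $r_i^1\le\dots\le r_i^m$ for almost all $i$. Put $r^0=1$ and
$$Y_j=X\setminus(U_1\cup\dots\cup U_j)\qquad(0\le j\le m).$$
By a partition of unity, a function vanishing on $Y_j$ is a uniform limit of sums of functions supported in $U_1,\dots,U_j$. Hence $\varphi^0$ satisfies (\ref{E_filt}). Let $\sigma^1,\dots,\sigma^m$ and $\rho$ be given by Proposition \ref{P_induct}, and put $\sigma=\bigoplus_j\sigma^j$, so that $\varphi^0\oplus\sigma\equiv\rho$.

Every eigenvalue of $\sigma^j$ lies in $Y_{j-1}$, and therefore in some $U_a$ with $a\ge j$. Sorting the eigenvalues accordingly, we can write $\sigma=\bigoplus_a\tilde\sigma^a$, where $\tilde\sigma^a$ is supported in $U_a$ and
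$$\dim\tilde\sigma^a\le\sum_{j\le a}\dim\sigma^j=o(r^a).$$
Dimensions are integers and $r^a=1+\dim\tau^a$, so $\dim\tilde\sigma_i^a\le\dim\tau_i^a$ for all $a$ and almost all $i$.

For these $i$, diagonalize $\tau_i^a$ and replace $\dim\tilde\sigma_i^a$ of its eigenvalues by those of $\tilde\sigma_i^a$. The old and the new eigenvalues all lie in $V_a$. Thus $\bigoplus_a\tau^a_i$ is within $\ep/2$, on $\mathcal F$, of a homomorphism unitarily equivalent to $\sigma_i\oplus\tau_i'$, where $\tau_i'$ consists of the unchanged eigenvalues. Since $\varphi^0\oplus\sigma\equiv\rho$, for almost all $i$ the map $\varphi_i$ is within $\ep$, on $\mathcal F$, of a unitary conjugate of $\rho_i\oplus\tau_i'$. This is a contradiction.
\end{proof}

\section{Stability in dimension three and in infinite dimension}

Let $SU$ be the stable special unitary group. The determinant gives a splitting $K^1(Y)\cong H^1(Y;\Z)\oplus[Y,SU]$, in which the first summand is torsion free. By continuity, the Chern character gives isomorphisms
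\begin{equation}\label{E_ch}
\rK(Y)\otimes\Q\cong\bigoplus_{j\ge1}H^{2j}(Y;\Q),\qquad[Y,SU]\otimes\Q\cong\bigoplus_{j\ge1}H^{2j+1}(Y;\Q)
\end{equation}
for every compactum $Y$.

\begin{proposition}\label{P_SU}
$C(X)$ is matricially semiprojective if and only if $\dim_\Q X\le2$, $H^2(X;\Q)=0$, and $[Y,SU]=0$ for every closed $Y\subset X$.
\end{proposition}

\begin{proof}
Suppose that every closed $Y$ satisfies (K). By (\ref{E_ch}), $H^2(Y;\Q)=0$ for all $Y$, so $\dim_\Q X\le2$ by Theorem \ref{T_dim}(1). By (\ref{E_ch}) again, $[Y,SU]$ is a torsion group. It is also torsion free, hence zero.

Conversely, assume the three conditions, and let $Y$ be closed. Since $H^3(X,Y;\Q)=0$, the group $H^2(Y;\Q)$ is a quotient of $H^2(X;\Q)=0$. The higher rational cohomology of $Y$ also vanishes, so $\rK(Y)$ is a torsion group. Finally $K^1(Y)=H^1(Y;\Z)$ is torsion free. Now use Theorem \ref{T_main}.
\end{proof}

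\begin{theorem}\label{T_finite}
Let $X$ be a compactum of finite covering dimension. Then $C(X)$ is matricially semiprojective if and only if
$$\dim X\le3,\quad\dim_\Q X\le2,\quad H^2(X;\Q)=0\quad\mbox{and}\quad H^3(X;\Z)=0 .$$
\end{theorem}

\begin{proof}
The map $SU\to K(\Z,3)$ given by a generator of $H^3(SU;\Z)$ is $5$-connected. A compactum $Y$ with $\dim Y\le4$ is an inverse limit of polyhedra of dimension at most four, so it satisfies $[Y,SU]\cong H^3(Y;\Z)$.

Assume the four conditions. For closed $Y$ we have $H^4(X,Y;\Z)=0$, so $H^3(Y;\Z)$ is a quotient of $H^3(X;\Z)=0$. Proposition \ref{P_SU} applies.

Conversely, suppose that $C(X)$ is matricially semiprojective. If $\dim X\ge4$, the inductive definition of dimension gives a closed subset $X'$ with $\dim X'=4$. By Proposition \ref{P_SU}, $H^3(Y;\Z)=0$ for every closed $Y\subset X'$. By Theorem \ref{T_dim}(1) and (2), this forces $\dim X'=\dim_\Z X'\le3$, which is absurd. So $\dim X\le3$, and the other three conditions follow from Proposition \ref{P_SU}.
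\end{proof}

If $\dim X\le2$, or if $\dim_\Q X=\dim X$, these conditions reduce to (\ref{E_ES}). In general they do not.

\begin{example}\label{E_Pont}
Let $\Pi$ be a Pontryagin surface and $X=\Pi\times[0,1]$. By Theorem \ref{T_dim}, $\dim X=3$ and $\dim_\Q X=2$. Moreover,
$$H^2(X;\Q)=H^2(\Pi;\Q)=0\quad\mbox{and}\quad H^3(X;\Z)=H^3(\Pi;\Z)=0 .$$
So $C(X)$ is matricially semiprojective, although $X$ is three dimensional. Note that no closed subset of $X$ has nonzero second rational cohomology, so the obstruction carried by a sphere in the cube has no counterpart in $X$.
\end{example}

For an infinite dimensional compactum, $K$-theory is not controlled by the Atiyah--Hirzebruch spectral sequence, and we need another way to compute $[Y,SU]$. The following lemma belongs to Dranishnikov's extension theory; we give a direct proof. Here $\Sigma M$ is the unreduced suspension of $M$. Its points are written $[m,s]$ with height $s\in[-1,1]$, and $M$ is identified with the equator.

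\begin{lemma}\label{L_susp}
Let $Z$ be a compactum and $M$ a nonempty CW complex in $\Aex(Z)$.
\begin{enumerate}
\item A map $Z\to\Sigma M$ which sends a closed set $A$ to the north pole is null-homotopic relative to $A$.
\item $\Sigma M\in\Aex(Z\times[0,1])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maps from compacta take values in finite subcomplexes. Hence the homotopy extension theorem applies to them, and the two cones of $\Sigma M$ are extensors for all compacta.

(1) Let $Z_-$ and $Z_0$ be the preimages of the lower cone and of the equator. Extend the map $Z_0\to M$ to $Z_-\to M$. On $Z_-$, the given map is homotopic to this extension relative to $Z_0$, within the lower cone. The resulting map on $Z$ takes values in the upper cone, which contracts to the north pole.

(2) Let $A\subset Z\times[0,1]$ be closed and $f\colon A\to\Sigma M$. Write $f=[m,g]$, where $m$ is defined on $\{|g|<1\}$, and extend $g$ continuously to $Z\times[0,1]$. Choose $n$ so that the piecewise linear interpolation $\ell$ of $g$ in the last variable, with nodes $k/n$, is within $1/8$ of $g$. Put
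$$g'(z,t)=\ell(z,t)+\tfrac18(nt-k)(k+1-nt)\quad\mbox{for }k/n\le t\le(k+1)/n .$$
Then $|g'-g|<1/4$. On each of these strips, $g'$ is a quadratic polynomial in $t$ with constant nonzero leading coefficient. Its real roots are continuous functions on the closed subset of $Z$ where the discriminant is nonnegative. So $T=\{g'=0\}$ is a finite union of closed sets, each homeomorphic to a closed subset of $Z$. Extending over these sets one at a time, we see that $M\in\Aex(T)$.

Let $g''$ be the truncation of $2g'$ to $[-1,1]$. On $A$ we have $g''=g$ wherever $|g|=1$, so linear interpolation of heights is a homotopy from $f$ to $f'=[m,g'']$. The map $f'$ sends $A\cap T$ into $M$, and it sends $A\cap\{g'\ge0\}$ and $A\cap\{g'\le0\}$ into the upper and lower cones. Extend it first to a map $T\to M$, and then over $\{g'\ge0\}$ and $\{g'\le0\}$ with values in the respective cones. By homotopy extension, $f$ extends as well.
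\end{proof}

The next argument was suggested by Segal's theorem that $BU$ is a retract of $\Omega^\infty\Sigma^\infty\C P^\infty$ \cite{Seg}, but it uses only the complex orientation of connective $K$-theory $ku$ (see \cite{Ada}).

\begin{proposition}\label{P_ku}
If $Y$ is a compactum with $\dim_\Z Y\le2$, then $[Y,SU]=0$.
\end{proposition}

\begin{proof}
Write $Y=\varprojlim P_m$ with $P_m$ finite polyhedra. For a spectrum $E$, put $E^0(Y)=\varinjlim E^0(P_m)$. As a functor of $E$, this takes cofibre sequences to exact sequences and commutes with directed unions.

By assumption $L=\C P^\infty=K(\Z,2)$ is in $\Aex(Y)$. By Lemma \ref{L_susp}(2), $\Sigma^{n+j}L\in\Aex(Y\times[0,1]^n)$ for all $n,j\ge0$. By Lemma \ref{L_susp}(1), every map $Y\times[0,1]^n\to\Sigma^{n+j+1}L$ which sends $Y\times\partial[0,1]^n$ to the north pole is null-homotopic relative to that set. Letting $n\to\infty$, we get
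$$(S^j\wedge\Sigma L)^0(Y)=0\quad\mbox{for all }j\ge0,$$
where $S^j$ is the sphere spectrum shifted by $j$. The spectrum $ku$ is a directed union of finite spectra built from cells of dimension at least zero. Induction on the number of cells gives $(ku\wedge\Sigma L)^0(Y)=0$.

The complex orientation is a stable map $L\to\Sigma^2ku$ whose restriction to $S^2=\C P^1$ is the unit. Therefore the composite
$$ku\wedge S^2\to ku\wedge L\to ku\wedge\Sigma^2ku\to\Sigma^2ku$$
is an equivalence, and $\Sigma^3ku$ is a retract of $ku\wedge\Sigma L$. The zeroth space of $\Sigma^3ku$ is the $2$-connected cover of the stable unitary group, which is $SU$. Hence $[Y,SU]=(\Sigma^3ku)^0(Y)=0$.
\end{proof}

Propositions \ref{P_SU} and \ref{P_ku} give the following at once.

\begin{theorem}\label{T_cd}
Let $X$ be a compactum with $\dim_\Z X\le2$. Then $C(X)$ is matricially semiprojective if and only if $H^2(X;\Q)=0$.
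\end{theorem}

\begin{corollary}\label{C_infinite}
There is an infinite dimensional compactum $X$ such that $C(X)$ is matricially semiprojective.
\end{corollary}

\begin{proof}
Let $Z$ be as in Theorem \ref{T_DW}. By Theorem \ref{T_cd}, it suffices to find an infinite dimensional closed subset $X$ of $Z$ with $\dim_\Q X\le1$.

Let $M$ be a countable model of $K(\Q,1)$. The join $M*S^0=\Sigma M$ is the rational $2$-sphere, so it is the homotopy fibre of a map $K(\Q,2)\to K(\Q,4)$. Let $F\subset Z$ be closed and let $f\colon F\to\Sigma M$ be a map. Its projection to $K(\Q,2)$ extends to $Z$. The obstruction to lifting this extension relative to $F$ lies in $H^4(Z,F;\Q)=0$. Hence $M*S^0\in\Aex(Z)$.

By Theorem \ref{T_DD}, there is $A\subset Z$ with $M\in\Aex(A)$ and $\dim(Z\setminus A)\le0$. By the enlargement theorem (see \cite{Eng}), $Z\setminus A$ is contained in a $G_\delta$ set of dimension at most zero. The complement of this set is a countable union of compact sets $X_k\subset A$, and $\dim_\Q X_k\le1$ for each $k$. If all the $X_k$ were finite dimensional, then $\dim X_k=\dim_\Z X_k\le2$. The countable sum theorem and the addition theorem \cite{Eng} would then give $\dim Z\le3$. So some $X_k$ is infinite dimensional, and we take it as $X$.
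\end{proof}

\end{document}
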